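\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}

\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\xx}{\mathfrak x}
\newcommand{\yy}{\mathfrak y}
\newcommand{\RG}{\mathbf R\Gamma_{\mathfrak m}}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title{Small perturbations and annihilators of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

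\begin{abstract}
Let $(R,\mm)$ be a generalized Cohen-Macaulay local ring and $I$ an ideal generated by part of a system of parameters. Let $c$ be the reduction number of $R/I$, and $h$ the sum of the Loewy lengths of the lower local cohomology modules of either $R$ or $R/I$. We show that perturbations of order $c+\max\{2,h\}$ preserve the initial ideal of $I$, and that this order is the best possible. In particular they preserve the Hilbert function of $R/I$. The order $e(R/I)+h+1$ also suffices. For a filter regular sequence in an arbitrary local ring, we give a bound which involves only the multiplicity of $R/I$ and the annihilators of its local cohomology modules.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues the work of Quy and V.~D.~Trung \cite{QVT} on the following problem: how accurately must the equations of a singularity be known in order to determine its Hilbert function?

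\begin{Notation}
Let $(R,\mm)$ be a Noetherian local ring and $I=(f_1,\ldots,f_r)\subseteq\mm$. As in \cite{QVT}, $C_N(I)$ is the set of ideals $(f_1+\varepsilon_1,\ldots,f_r+\varepsilon_r)$ with all $\varepsilon_i\in\mm^N$. We call them the \emph{perturbations of order $N$}. The initial ideal of $I$ in $\gr_\mm(R)$ is denoted by $\ini(I)$. It determines the tangent cone, and hence the Hilbert function, of $R/I$.
\end{Notation}

Suppose that $f_1,\ldots,f_r$ is a filter regular sequence. Srinivas and Trivedi \cite{ST1} proved, under a generalized Cohen-Macaulay hypothesis, that perturbations of large order preserve the Hilbert function. Ma, Quy and Smirnov \cite{MQS} removed that hypothesis. The first explicit order was $s!\,e(R/I)+2$, where $s=\dim R/I$, found in \cite{ST2} for Cohen-Macaulay rings. It was extended as follows, where $I(M)=\sum_{i<t}\binom{t-1}{i}\ell(H^i_\mm(M))$ is the Buchsbaum invariant of a module of dimension $t$.

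\begin{Theorem}[{\cite[Theorem 1.4]{QVT}}]\label{old}
Let $R$ be generalized Cohen-Macaulay and $f_1,\ldots,f_r$ part of a system of parameters. Then the Hilbert function of $R/I$ is preserved by perturbations of order
$$s!\,\big(e(R/I)+I(R/I)\big)+(s+1)I(R)+1.$$
\end{Theorem}

For arbitrary local rings, Quy and N.~V.~Trung \cite{QT} gave a bound in terms of the Artin-Rees numbers of all the ideals $(f_1,\ldots,f_i)$ and of certain colon modules, and deduced bounds in terms of extended degrees. Their first bound was refined by Tan \cite{Tan1,Tan2}. Recently Tan and V.~D.~Trung \cite{TT} showed, for $s>0$, that the order $(2s+1)\hdeg(R/I)$ preserves the Hilbert function when $R/I$ contains a field, and they gave a bound polynomial in $\hdeg(R/I)$ in general. Here $\hdeg$ is the homological degree, which equals $e(R/I)+I(R/I)$ in the setting of Theorem \ref{old}.

Extended degrees grow with the size of the local cohomology modules, even when these modules are killed by $\mm$. This suggests the following question.

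\begin{Question}
Is the necessary order controlled by the annihilators of local cohomology, rather than by its size? If so, what is the best bound?
\end{Question}

Write $a(H)=\inf\{a\ge0\mid\mm^aH=0\}$ for the Loewy length of a module $H$. The reduction number of $A=R/I$ is the least $c$ such that $\mm^{c+1}A=(x_1,\ldots,x_s)\mm^cA$ for some $x_i\in\mm$. All invariants are computed after making $R$ complete with infinite residue field. Our first main result is the following.

\begin{Theorem}\label{result 1}
Let $(R,\mm)$ be a generalized Cohen-Macaulay local ring of dimension $d$, and let $I$ be generated by part of a system of parameters $f_1,\ldots,f_r$. Let $s=d-r$, let $c$ be the reduction number of $R/I$, and put
$$h=\min\Big\{\sum_{i<d}a(H^i_\mm(R)),\ \sum_{i<s}a(H^i_\mm(R/I))\Big\}.$$
Let $N$ be either of the numbers
$$c+\max\{2,h\},\qquad e(R/I)+h+1.$$
Then $\ini(I_N)=\ini(I)$ for all $I_N\in C_N(I)$. In particular, $R/I$ and $R/I_N$ have the same Hilbert function.
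\end{Theorem}

Since $h\le I(R/I)$, the second number already improves Theorem \ref{old}, as well as the bounds of \cite{TT} for these rings. The gain is more than a constant factor. In Remark \ref{compare}, the least order which preserves the initial ideal is $a+1$, exactly as given by the theorem, while every extended degree of $R/I$ exceeds $\binom{a+s-1}{s}$.

The first number is optimal, in every dimension and however $h$ is distributed among $H^1_\mm(R),\ldots,H^{d-1}_\mm(R)$.

\begin{Theorem}\label{result 2}
Let $s,c\ge1$ and $a_0,\ldots,a_{s-1}\ge0$ be integers. Put $h=\sum a_i$ and $N=c+\max\{2,h\}$. There exist a generalized Cohen-Macaulay local ring $(R,\mm)$ of dimension $s+1$ and a regular element $f\in\mm$ with the following properties.
\begin{enumerate}
\item The reduction number of $R/(f)$ is at most $c$.
\item $\mm^{a_i}H^{i+1}_\mm(R)=0$ for $0\le i<s$. If $a_0\le\cdots\le a_{s-1}$, then also $\mm^{a_i}H^i_\mm(R/(f))=0$ for $0\le i<s$.
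\item Some perturbation of order $N-1$ changes the initial ideal of $(f)$, and some perturbation of order $N-2$ changes the Hilbert function of $R/(f)$.
\end{enumerate}
\end{Theorem}

Outside the generalized Cohen-Macaulay case the Loewy lengths can be infinite, but the annihilators still give a bound. If $H^i_\mm(R/I)\ne0$, let $\rho_i$ be the least $\rho\ge1$ such that
$$\mm^\rho\subseteq(y_1,\ldots,y_i)\mm^{\rho-1}+\Ann H^i_\mm(R/I)\quad\text{for some }y_1,\ldots,y_i\in\mm.$$
Otherwise let $\rho_i=0$. These numbers are always finite.

\begin{Theorem}\label{result 3}
Let $(R,\mm)$ be any Noetherian local ring and let $I$ be generated by a filter regular sequence. Let $s$ and $c$ be the dimension and the reduction number of $R/I$, and put
$$N=\min\{e(R/I),c+1\}+\sum_{i<s}\min\big\{a(H^i_\mm(R/I)),\,(i+1)\rho_i\big\}+1.$$
Then $\ini(I_N)=\ini(I)$ for all $I_N\in C_N(I)$.
\end{Theorem}

None of these results restricts the characteristic.

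Let us describe the method. As in \cite{ST2,QVT}, we compare $\mm$ with a minimal reduction. The proofs in \cite{QVT,TT} then replace the reduction by a $d$-sequence, which in \cite{TT} is built from equations annihilating local cohomology. We avoid this replacement and prove directly that
$$I\cap\mm^{n+N-1}\subseteq I\mm^n\quad\text{for all }n\ge0.$$
To do so we separate $R/I$, in the derived category, into its lower local cohomology modules and a maximal Cohen-Macaulay complex (see \cite{IMSW} for such complexes). Each piece contributes one summand to the exponent. Annihilators of local cohomology have been used before for uniform Artin-Rees theorems \cite{Hu,AHS} and for bounds on the regularity of graded modules \cite{NS}.

Section 2 contains the notation and two lemmas. The Artin-Rees inclusion is established in Section 3. We deduce Theorems \ref{result 1} and \ref{result 3} in Section 4, and prove Theorem \ref{result 2} in Section 5.

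\section{Preliminaries}

Equality of initial ideals can be checked after passing to the completion of $R[X]_{\mm R[X]}$. This passage preserves our hypotheses, the multiplicity and the Loewy lengths. So from now on $(R,\mm)$ is complete with infinite residue field. For a proper ideal $I$ we put
$$A=R/I,\qquad s=\dim A,\qquad U=I:\mm^\infty,$$
so that $U/I=H^0_\mm(A)$. We fix an ideal $J\subseteq\mm$ such that $I+J$ is $\mm$-primary. The initial ideal of $I$ with respect to $J$ is
$$\ini_J(I)=\bigoplus_{n\ge0}(I\cap J^n+J^{n+1})/J^{n+1},$$
and $\gr_J(A)=\gr_J(R)/\ini_J(I)$.

Recall that a filter regular sequence is regular at every nonmaximal prime containing it. Thus its positive Koszul homology has finite length. In a generalized Cohen-Macaulay ring, every part of a system of parameters is filter regular.

\begin{Definition}
Let $H$ be an $R$-module and $i\ge0$. Put $a_J(H)=\inf\{a\ge0\mid J^aH=0\}$. Let $\rho_{J,i}(H)$ be the infimum of the integers $\rho\ge1$ such that
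$$J^\rho\subseteq(y_1,\ldots,y_i)J^{\rho-1}+\Ann H$$
for some $y_1,\ldots,y_i\in J$, with the convention $\rho_{J,i}(0)=0$. We set
$$w_J(A)=\sum_{i<s}\min\big\{a_J(H^i_\mm(A)),\,(i+1)\rho_{J,i}(H^i_\mm(A))\big\}.$$
\end{Definition}

By local duality $R/\Ann H^i_\mm(A)$ has dimension at most $i$. The image of $J$ in this ring therefore has a reduction generated by $i$ elements, and $w_J(A)$ is finite.

\begin{Remark}\label{linear}
Let $S$ be a standard graded polynomial ring over $R$, and let $\yy$ be generated by $i\ge1$ of the variables. For $n\ge1$, the ideal $\yy^n$ has a resolution of length $i-1$ by finite graded free modules whose $l$-th term is generated in degree $n+l$ (see \cite{BE}). We call a resolution with these degrees \emph{$n$-linear}.
\end{Remark}

Over a field, the essential case $p=0$ of the next lemma is in \cite[Corollary 3.7]{BCR}. We include a proof.

\begin{Lemma}\label{koszul}
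Let $S'$ be a standard graded polynomial ring over $R$, and $\nn'$ the ideal of the variables. Let $\boldsymbol\mu$ be the sequence of all monomials of degree $\rho\ge1$. Then the Koszul homology $H_l(\boldsymbol\mu;\nn'^p)$ vanishes in all degrees $t\ge\max\{p,l\}+(l+1)\rho$.
\end{Lemma}

\begin{proof}
In a degree $t\ge p+(l+1)\rho$, the Koszul complexes of $\nn'^p$ and $S'$ agree up to position $l+1$. So we may assume $p=0$. The complex is defined over $\mathbb Z$ and its graded pieces are finite free. By the universal coefficient theorem we may replace $R$ by an arbitrary field.

Let $Z_l$, $B_l$ and $H_l$ be the cycles, boundaries and homology. Suppose that $\reg Z_l\le l(\rho+1)$, which holds for $l=0$. Since $\nn'^\rho H_l=0$, the module $H_l$ vanishes in degrees at least $l(\rho+1)+\rho$, as required. It follows that $\reg B_l\le l(\rho+1)+\rho$. Hence
$$\reg Z_{l+1}\le\max\{(l+1)\rho,\ \reg B_l+1\}\le(l+1)(\rho+1),$$
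and we conclude by induction.
\end{proof}

The next lemma reduces the perturbation problem to two inclusions which do not involve the perturbed ideal. The use of Artin-Rees numbers for this purpose goes back to Eisenbud \cite{E}; compare also \cite[Section 3]{QT}.

\begin{Lemma}\label{criterion}
Let $I=(f_1,\ldots,f_r)$, where $H_1(f_1,\ldots,f_r;R)$ has finite length. Let $N\ge1$ and suppose that
\begin{enumerate}
\item[(i)] $I\cap J^{n+N-1}\subseteq IJ^n$ for all $n\ge0$;
\item[(ii)] $U\cap J^N\subseteq I$.
\end{enumerate}
Then $\ini_J(I')=\ini_J(I)$ for every $I'=(f_1+\varepsilon_1,\ldots,f_r+\varepsilon_r)$ with all $\varepsilon_i\in J^N$.
\end{Lemma}

\begin{proof}
We regard $f$, $\varepsilon$ and $f'=f+\varepsilon$ as vectors in $R^r$. Fix $n\ge0$ and put $m=\max\{0,n-N+1\}$. Then $IJ^m+J^{n+1}=I'J^m+J^{n+1}$. By (i) we get $I\cap J^n\subseteq I'+J^{n+1}$. It remains to show that $I'\cap J^n\subseteq I'J^m+J^{n+1}$.

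\medskip\noindent{\bf Claim.} If $u_0\in J^\lambda R^r$ and $u_0\cdot f=0$, then $u_0\cdot f'\in I'J^{\lambda+1}+J^{n+1}$.

\begin{proof}[Proof of the Claim]
We construct $u_k\in J^{\lambda+k}R^r$ with $u_k\cdot f=-u_{k-1}\cdot\varepsilon$ for all $k\ge1$. Given $u_0,\ldots,u_{k-1}$, put $u(t)=\sum_{j<k}u_jt^j$. Then
$$u(t)\cdot(f+t\varepsilon)=t^k\,u_{k-1}\cdot\varepsilon.$$
Let $\pp\neq\mm$ be a prime. Since $H_1(f;R_\pp)=0$, the $t$-adic filtration gives $H_1(f+t\varepsilon;R_\pp[t]/(t^k))=0$. So over $R_\pp[t]$, the vector $u(t)$ is the sum of a Koszul boundary for $f+t\varepsilon$ and a vector $t^kv(t)$. The displayed equation now gives $u_{k-1}\cdot\varepsilon=v(0)\cdot f\in I_\pp$.

Thus $u_{k-1}\cdot\varepsilon\in U\cap J^{\lambda+k-1+N}$. By (ii) and (i) this element lies in $IJ^{\lambda+k}$, which provides $u_k$. Finally $(u_0+\cdots+u_n)\cdot f'=u_n\cdot\varepsilon\in J^{n+1}$, and the Claim follows.
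\end{proof}

Let $g\in I'\cap J^n$. We show by induction that $g\in I'J^\lambda+J^{n+1}$ for $0\le\lambda\le m$. Suppose that $\lambda<m$ and $g\equiv u\cdot f'\pmod{J^{n+1}}$ with $u\in J^\lambda R^r$. As $\lambda+N\le n$, we have $u\cdot f=u\cdot f'-u\cdot\varepsilon\in J^{\lambda+N}$. By (i), $u\cdot f=v\cdot f$ for some $v\in J^{\lambda+1}R^r$. The Claim applied to $u-v$ gives $g\in I'J^{\lambda+1}+J^{n+1}$.
\end{proof}

\section{Local cohomology and the Artin-Rees property}

In this section $I$ is any ideal with $s\ge1$. Let $\qq=(x_1,\ldots,x_s)\subseteq J$ be such that $\qq A$ is a reduction of $JA$. We let $w$ denote either of the following numbers:
\begin{enumerate}
\item[(A)] $w=w_J(A)$;
\item[(B)] $w=\sum_{i<d}a_J(H^i_\mm(R))$, provided that $R$ is generalized Cohen-Macaulay of dimension $d$ and $I$ is generated by part of a system of parameters $f_1,\ldots,f_r$.
\end{enumerate}

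Choose a list $z_1,\ldots,z_v$ of generators of $J$, with repetitions allowed, which begins with $x_1,\ldots,x_s$. For each $i<s$, we include in the list elements $y_1,\ldots,y_i$ realizing $\rho_{J,i}(H^i_\mm(A))$. Put
$$S=R[Z_1,\ldots,Z_v],\qquad\nn=(Z_1,\ldots,Z_v),\qquad\xx=(Z_1,\ldots,Z_s).$$
Every $R$-module is an $S$-module through $Z_j\mapsto z_j$. For a bounded complex $X$ of $R$-modules and an $S$-module $E$ with free resolution $F$, we write $\Tor_l(X,E)=H_l(X\otimes_SF)$. Multiplication by $Z_j$ on $E$ induces multiplication by $z_j$ on this module.

\begin{Lemma}\label{loewy}
If $J^a$ kills every term of $X$, then the map $\Tor_l(X,\nn^{n+a})\to\Tor_l(X,\nn^n)$ is zero for all $l$ and all $n\ge0$.
\end{Lemma}

\begin{proof}
The inclusion $\nn^{n+a}\subseteq\nn^n$ lifts to a graded map between the linear resolutions. Its entries are forms of degree $a$, and these act as zero on $X$.
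\end{proof}

For modules which are not killed by a power of $J$ we have the following substitute.

\begin{Lemma}\label{rho}
Let $H$ be an $R$-module, $\rho\ge1$, and $y_1,\ldots,y_i$ a sublist of $z_1,\ldots,z_v$ such that $J^\rho\subseteq(y_1,\ldots,y_i)J^{\rho-1}+\Ann H$. Put $\beta=(i+1)\rho$. Then the map $\Tor_i(H,\nn^{n+\beta})\to\Tor_i(H,\nn^n)$ is zero for all $n\ge0$.
\end{Lemma}

\begin{proof}
The case $i=0$ is Lemma \ref{loewy}. If $i\ge1$ and $n=0$, the target is zero. So let $i,n\ge1$. Let $\yy$ be generated by the variables corresponding to $y_1,\ldots,y_i$, and put $E_n=\nn^n/\yy^n$. By Remark \ref{linear}, $\Tor_i(H,\yy^n)=0$, so $\Tor_i(H,\nn^n)$ embeds in $\Tor_i(H,E_n)$. It is therefore enough to show that $E_{n+\beta}\to E_n$ induces zero on $\Tor_i(H,-)$.

Let $S'=S/\yy$ and $\nn'=\nn S'$. The submodules $(\yy^k\cap\nn^n)/\yy^n$ filter $E_n$. The factors are finite direct sums of the modules $\nn'^{\,n-k}(-k)$ with $0\le k<n$. Each factor has an $n$-linear resolution over $S$, obtained by tensoring its resolution over $S'$ with the Koszul complex on the generators of $\yy$. Hence $E_n$ has an $n$-linear resolution $F$. Likewise $E_{n+\beta}$ has an $(n+\beta)$-linear resolution $L$.

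For each monomial $\mu$ of degree $\rho$ in the variables of $S'$, the hypothesis gives a form $b_\mu\in\mu+\yy$ of degree $\rho$ with $b_\mu H=0$. Let $K$ be the graded Koszul complex over $S$ on the $b_\mu$. On the factors above $b_\mu$ acts as $\mu$. So Lemma \ref{koszul} gives
$$H_l(F\otimes_SK)_t=H_l(E_n\otimes_SK)_t=0\quad\text{for }t\ge n+l+(l+1)\rho.$$

Lift $E_{n+\beta}\to E_n$ to a graded map $L\to F$, and let $\varphi$ be its composite with the inclusion $F\to F\otimes_SK$. For $l\le i$, the free module $L_l$ is generated in degree $n+\beta+l$, where $H_l(F\otimes_SK)$ vanishes. Starting with $\sigma_{-1}=0$, we can thus construct graded maps $\sigma_l:L_l\to(F\otimes_SK)_{l+1}$ with $\varphi_l=\partial\sigma_l+\sigma_{l-1}\partial$ for $l=0,\ldots,i$. Consequently $H\otimes\varphi$ is zero on $i$-th homology. Since every $b_\mu$ kills $H$, the complex $H\otimes_SF$ is a direct summand of $H\otimes_SF\otimes_SK$. So $H_i(H\otimes_SL)\to H_i(H\otimes_SF)$ is zero.
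\end{proof}

We now remove the lower local cohomology from $A$.

\begin{Lemma}\label{complex}
There exist a bounded complex $D$ of $R$-modules and $R$-linear maps
$$\pi_E:A\otimes_SE\longrightarrow T(E):=\Tor_0(D,E),$$
natural in the $S$-module $E$, such that
\begin{enumerate}
\item $T(\xx^k)\to T(S)$ is injective for all $k\ge0$;
\item $\pi_S:A\to T(S)$ vanishes on $H^0_\mm(A)$;
\item for all $n\ge0$, the kernel of $\pi_{\nn^{n+w}}$ maps to zero in $A\otimes_S\nn^n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (A) let $R_0=A$ and $K=R$. In case (B) let $R_0=R$ and let $K$ be the Koszul complex on $f_1,\ldots,f_r$. Put $d_0=\dim R_0$. In both cases $K$ has length $d_0-s$, we have $H_0(R_0\otimes_RK)=A$, and the other homology of $R_0\otimes_RK$ has finite length.

Let $C=\tau^{<d_0}\RG(R_0)$. Complete the natural map $C\to R_0$ to a triangle
$$C\longrightarrow R_0\longrightarrow D_0\longrightarrow C[1],$$
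and put $D=D_0\otimes_RK$. Since $\Tor_0(R_0\otimes_RK,E)=A\otimes_SE$, the map $R_0\to D_0$ induces $\pi_E$. We have
$$\RG(D)\simeq H^{d_0}_\mm(R_0)[-d_0]\otimes_RK,$$
and the complex on the right is concentrated in cohomological degrees at least $s$.

(1) Let $k\ge1$ and let $F$ be a finite free resolution of $S/\xx^k$ of length $s$. Let $\pp\ne\mm$ be a prime of $R$. If $I\not\subseteq\pp$, then $D_\pp\simeq(R_0\otimes_RK)_\pp$ is exact. Otherwise some $x_j$ is not in $\pp$, and $R_\pp\otimes_SF$ is split exact. Thus the cohomology of $D\otimes_SF$ is $\mm$-torsion, and
$$D\otimes_SF\simeq\RG(D\otimes_SF)\simeq\RG(D)\otimes_SF.$$
The last complex has no cohomology in negative degrees. So $\Tor_1(D,S/\xx^k)=0$, which gives (1).

(2) As the higher homology of $R_0\otimes_RK$ has finite length, $H^0(\RG(R_0\otimes_RK))$ maps onto $H^0_\mm(A)$. Its map to $T(S)=H^0(D)$ factors through $H^0(\RG(D))$, which is zero because $s\ge1$.

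(3) The kernel of $\pi_E$ is the image of $\Tor_0(C\otimes_RK,E)$. For $0\le i<d_0$, truncation gives exact sequences, natural in $E$,
$$\Tor_0((\tau^{<i}C)\otimes K,E)\to\Tor_0((\tau^{\le i}C)\otimes K,E)\to\Tor_i(H^i_\mm(R_0)\otimes K,E).$$
Let $w_i$ be the $i$-th summand of $w$. By Lemmas \ref{loewy} and \ref{rho}, every inclusion $\nn^{n+w_i}\subseteq\nn^n$ induces zero on the right-hand term. By induction on $i$, the inclusion $\nn^{n+w_0+\cdots+w_i}\subseteq\nn^n$ induces zero on the middle term. The case $i=d_0-1$ is (3).
\end{proof}

The following theorem is the goal of this section.

\begin{Theorem}\label{AR}
Let $\gamma$ be one of the following numbers:
\begin{enumerate}
\item[(a)] $\gamma=e(J,A)$;
\item[(b)] $\gamma=c+1$, where $J^{c+1}A=\qq J^cA$;
\item[(c)] $\gamma=0$, provided that $J=\qq$.
\end{enumerate}
Then $U\cap J^{n+\gamma+w}\subseteq IJ^n$ for all $n\ge0$.
\end{Theorem}

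\begin{proof}
By Lemma \ref{complex}(1) we may regard $T(\xx^k)$ as a submodule of $T(S)$. Put
$$W_k=\{y\in A\mid\pi_S(y)\in T(\xx^k)\}.$$
These ideals decrease, $W_0=A$, and $\qq^kA\subseteq W_k$ by the naturality of $\pi$. Let $\theta_k$ be the $R$-linear composite
$$\theta_k:W_k\xrightarrow{\ \pi_S\ }T(\xx^k)\longrightarrow T(\nn^k).$$
If $\iota:T(\nn^{k+1})\to T(\nn^k)$ is the natural map, then $\iota\theta_{k+1}=\theta_k$ on $W_{k+1}$.

\medskip\noindent{\bf Claim 1.} In cases (a) and (b), $J^{k+\gamma-1}A\subseteq W_k$ for all $k\ge0$.

\begin{proof}[Proof of Claim 1]
In case (b) we have $J^{k+c}A\subseteq\qq^kA$. So let $\gamma=e=e(J,A)$.

By the analytic independence of parameters, $\mm$ generates a prime ideal of the ring $A[\qq/x_1]\subseteq A_{x_1}$. Let $B$ be the localization at this prime. Then $x_1$ is regular on $B$, and $B/x_1B$ is the local ring of $\operatorname{Proj}\gr_\qq(A)$ at its generic point. The underlying reduced scheme is a projective space, so $\ell(B/x_1B)=e(\qq,A)=e$.

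We use the classical argument bounding reduction numbers in dimension one. The ring $B'=B[J/x_1]$ is finite over $B$, and $B'/B$ has finite length. Hence $\ell_B(B'/x_1B')=e$. The images of the $B$-modules $(J/x_1)^jB$, $j\ge0$, in $B'/x_1B'$ are nonzero, increase, and exhaust it. If two consecutive images agree, then so do all later ones. So the image for $j=e-1$ is everything, and $B'=(J/x_1)^{e-1}B$ by Nakayama's lemma. It follows that
$$J^{k+e-1}B\subseteq x_1^{k+e-1}B'\subseteq x_1^kB.$$

Let $y\in J^{k+e-1}A$. Clearing denominators, we find a form $G\in R[Z_1,\ldots,Z_s]$, of some degree $j$ and with a unit coefficient, such that
$$G(x)y\in\qq^{k+j}A\subseteq W_{k+j}.$$
Put $M=T(S/\xx)$. The module $\xx^l/\xx^{l+1}$ is free over $S/\xx$ on the monomials of degree $l$. So the exact sequences $T(\xx^{l+1})\to T(\xx^l)\to T(\xx^l/\xx^{l+1})$ give an embedding
$$\bigoplus_{l\ge0}W_l/W_{l+1}\hookrightarrow M[Z_1,\ldots,Z_s],$$
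under which multiplication by $G(x)$ corresponds to multiplication by $G$. By McCoy's theorem, a polynomial with a unit coefficient is a nonzerodivisor on $M[Z_1,\ldots,Z_s]$. If $y\in W_l\setminus W_{l+1}$ for some $l<k$, we would get $G(x)y\notin W_{l+j+1}$, a contradiction. Hence $y\in W_k$.
\end{proof}

\noindent{\bf Claim 2.} In cases (a) and (b), every form $F\in S$ of degree $k+\gamma$ satisfies
$$\pi_{\nn^k}(1\otimes F)=\theta_k(F(z)).$$
In case (c), the same holds for forms of degree $k$ in $Z_1,\ldots,Z_s$.

\begin{proof}[Proof of Claim 2]
In case (c) we have $F\in\xx^k$, and the assertion is the naturality of $\pi$. In the other cases we use induction on $k$. For $k=0$ both sides equal $\pi_S(F(z))$.

Let $F$ have degree $k+\gamma$ and satisfy the formula. By linearity it suffices to treat $Z_jF$. Multiplication by $Z_j$ induces a map $\zeta:T(\nn^k)\to T(\nn^{k+1})$, and $\zeta\iota$ is multiplication by $z_j$. By Claim 1, $F(z)\in W_{k+1}$. Therefore
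$$\pi_{\nn^{k+1}}(1\otimes Z_jF)=\zeta\theta_k(F(z))=\zeta\iota\theta_{k+1}(F(z))=\theta_{k+1}(z_jF(z)),$$
as required.
\end{proof}

Now let $k=n+w$ and $g\in U\cap J^{k+\gamma}$. Write $g=F(z)$ in $R$, with $F$ as in Claim 2. By Lemma \ref{complex}(2), the image of $g$ in $A$ is killed by $\pi_S$, hence by $\theta_k$. So $\pi_{\nn^k}(1\otimes F)=0$. By Lemma \ref{complex}(3), $1\otimes F=0$ in $A\otimes_S\nn^n$. Evaluation at $z$ defines a map $A\otimes_S\nn^n\to J^n/IJ^n$ which sends $1\otimes F$ to the class of $g$. Thus $g\in IJ^n$.
\end{proof}

\section{Hilbert function under small perturbations}

Theorem \ref{result 3} follows from the case $J=\mm$ of the next result.

\begin{Theorem}\label{general}
Let $I=(f_1,\ldots,f_r)$, where $H_1(f_1,\ldots,f_r;R)$ has finite length. Suppose that $J^{c+1}A=(x_1,\ldots,x_s)J^cA$ with $x_i\in J$. Let $w$ be as in {\rm(A)} or {\rm(B)} of Section 3, and put
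$$N=\min\{e(J,A),c+1\}+w+1.$$
Then $\ini_J(I')=\ini_J(I)$ for every $I'=(f_1+\varepsilon_1,\ldots,f_r+\varepsilon_r)$ with all $\varepsilon_i\in J^N$.
\end{Theorem}

\begin{proof}
If $s=0$, then $e(J,A)=\ell(A)$ and $J^{N-1}\subseteq I$. So $\varepsilon_i\in\mm I$, and $I'=I$ by Nakayama's lemma. If $s\ge1$, Theorem \ref{AR} gives $U\cap J^{n+N-1}\subseteq IJ^n$ for all $n\ge0$. This implies both hypotheses of Lemma \ref{criterion}.
\end{proof}

To reach the optimal constant, we apply Theorem \ref{AR} to the reduction itself.

\begin{proof}[Proof of Theorem \ref{result 1}]
For every $J$, one of the two choices of $w$ is at most $h$. So Theorem \ref{general} settles the case $N=e(R/I)+h+1$, and also the case $s=0$.

Let $s\ge1$, $t=\max\{2,h\}$ and $N=c+t$. Choose $\qq=(x_1,\ldots,x_s)\subseteq\mm$ with $\mm^{c+1}\subseteq\qq\mm^c+I$. Induction on $k$ gives
\begin{equation}\label{one}
\mm^{c+k}\subseteq\qq^k\mm^c+I\mm^{k-1}\quad\text{for all }k\ge1.
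\end{equation}
Theorem \ref{AR}(c), applied with $J=\qq$, gives
\begin{equation}\label{two}
U\cap\qq^{n+t}\subseteq I\qq^n\quad\text{for all }n\ge0.
\end{equation}
We check the hypotheses of Lemma \ref{criterion} for $J=\mm$. By \eqref{one} and \eqref{two},
$$U\cap\mm^N\subseteq I+U\cap\qq^t=I,$$
which is (ii).

Condition (i) is trivial for $n=0$, so let $n\ge1$. Since $t\ge2$, inclusion \eqref{one} with $k=n+t-1$ yields
$$I\cap\mm^{n+N-1}\subseteq I\cap\qq^{n+t-1}+I\mm^n.$$
Let $g\in I\cap\qq^{n+t-1}$. By \eqref{two}, $g=\sum_jf_jG_j(x)$ for some forms $G_j$ of degree $n-1$ over $R$. This expresses $g$ as a form of degree $n$ in the system of parameters $f_1,\ldots,f_r,x_1,\ldots,x_s$ of $R$. On the other hand $g\in\qq^{n+1}\subseteq\mm(I+\qq)^n$. By analytic independence, all coefficients of the $G_j$ lie in $\mm$. Hence $g\in I\mm^n$. This proves (i), and the theorem follows.
\end{proof}

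\begin{Remark}
If $A$ is Buchsbaum in Theorem \ref{result 1}, then $N=c+2$ suffices, just as in the Cohen-Macaulay case. Indeed, by a theorem of Schenzel \cite{Sch}, $\tau^{<s}\RG(A)$ is then quasi-isomorphic to a complex of $R/\mm$-vector spaces. By Lemma \ref{loewy}, Lemma \ref{complex} holds with $w=1$. So the proof above applies with $t=2$.
\end{Remark}

\section{Sharpness of the bound}

Let $k$ be an infinite field, $P=k[x_1,\ldots,x_s]$ and $\pp=(x_1,\ldots,x_s)$. We first construct a module whose relations have order at least the sum of the prescribed Loewy lengths. We use the supernatural vector bundles of Eisenbud and Schreyer \cite{ES}.

\begin{Lemma}\label{module}
Let $a_0,\ldots,a_{s-1}\ge0$ and $h=\sum a_i$. There exist a finite graded free $P$-module $F$ and a nonzero graded submodule $V\subseteq\pp^hF$ such that $\pp^{a_i}H^i_\pp(F/V)=0$ for all $i<s$.
\end{Lemma}

\begin{proof}
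For $s=1$ take $F=P$ and $V=\pp^h$. Let $s\ge2$. Multiplication of binary linear forms defines a finite flat map $\phi:(\mathbb P^1)^{s-1}\to\mathbb P^{s-1}$ with $\phi^*\mathcal O(1)=\mathcal O(1,\ldots,1)$. Put $d_1=0$ and $d_{j+1}=d_j+a_j+1$ for $1\le j\le s-2$. Let
$$\EE=\phi_*\mathcal O(d_1,\ldots,d_{s-1}),\qquad l_0=a_1+\cdots+a_{s-2}.$$
By the K\"unneth formula, $H^j(\EE(t))\ne0$ exactly in the following cases:
\begin{itemize}
\item $j=0$ and $t\ge0$;
\item $1\le j\le s-2$ and $-d_{j+1}\le t\le-d_j-2$, a range of $a_j$ values;
\item $j=s-1$ and $t\le-l_0-s$.
\end{itemize}
By Serre duality, $H^0(\EE^\vee(t))=0$ for $t<l_0$. For $1\le j\le s-1$, the space $H^j(\EE^\vee(l_0-j))$ is dual to $H^{s-1-j}(\EE(j-l_0-s))$, which vanishes because $d_{s-j}\le l_0+s-j-1$. So $\EE^\vee$ is $l_0$-regular.

Put $l=l_0+a_{s-1}$. Then $\EE^\vee(l)$ is globally generated, and a basis of its sections gives an injection $\EE\to\mathcal O(l)^b$. Let
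$$F=P(l)^b,\qquad V=\bigoplus_{t\ge a_0}H^0(\EE(t))\subseteq\pp^{a_0+l}F=\pp^hF.$$
It suffices to show that $H^i_\pp(F/V)$ is concentrated in $a_i$ consecutive degrees.

For $i\le s-2$ this module is $H^{i+1}_\pp(V)$. It equals $\bigoplus_{0\le t<a_0}H^0(\EE(t))$ if $i=0$, and $\bigoplus_tH^i(\EE(t))$ if $i\ge1$. The remaining module $H^{s-1}_\pp(F/V)$ is the kernel of $H^s_\pp(V)\to H^s_\pp(F)$. Up to a shift, it is dual to the cokernel of
$$P(-l)^b\longrightarrow\bigoplus_tH^0(\EE^\vee(t)).$$
Since $\EE^\vee$ is $l$-regular, this map is onto in degrees at least $l$. So the cokernel lives in degrees $l_0\le t<l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{result 2}]
If $h\le2$, take $R=k[[x_1,\ldots,x_s,z]]$ and $f=z^{c+1}$. The perturbation by $-f\in\mm^{N-1}$ changes the Hilbert function. From now on let $h\ge2$, so that $N=c+h$.

Take $V\subseteq F$ as in Lemma \ref{module}, with $F$ of rank $b$. Let
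$$B=P[z_1,\ldots,z_b]/(z_iz_j\ (i\ne j),\ z_1^{c+1},\ldots,z_b^{c+1}),$$
and let $\psi:F\to B$ be the $P$-linear map which sends a basis to $z_1^c,\ldots,z_b^c$. Regard $V$ as a $B$-module killed by the $z_i$, and form the idealization $C=B\ltimes V$. Define
$$R'=C[y]/\big(\psi(v)-yv\mid v\in V\big).$$
Let $R$ be the completion of $R'$ at the maximal ideal $(x,y,z,V)$, and let $f=y$. The ideal $\mathfrak N=(z,V)$ satisfies $\mathfrak N^{c+1}=0$. Hence $\mm^{c+1}A=(x_1,\ldots,x_s)\mm^cA$ for $A=R/(y)$, which is (1).

The defining relations of $R'$ are killed by the $z_i$ and by $V$. So, as a $P[y]$-module, $R'$ is the direct sum of a nonzero free module and the ideal
$$M=(F[y]\oplus V[y])/\{(v,-yv)\mid v\in V[y]\},$$
and $\mathfrak NM=0$. The map $(u,v)\mapsto yu+v$ identifies $M$ with $yF[y]+V[y]$, the kernel of $F[y]\to F/V$. Thus $\dim R=s+1$, the element $y$ is regular, and
$$H^{i+1}_\mm(R)\cong H^i_\pp(F/V)\quad\text{for }0\le i<s.$$
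Moreover $M/yM\cong F/V\oplus V$, so
$$H^i_\mm(A)\cong H^i_\pp(F/V)\oplus H^{i-1}_\pp(F/V)\quad\text{for }0\le i<s.$$
All these modules are killed by $y$ and $\mathfrak N$. This proves (2) and shows that $R$ is generalized Cohen-Macaulay.

For (3), let $f'=y-x_1^n$ with $n\ge1$, and let $v_0\in V$ be a nonzero homogeneous element of least degree. Since $V$ is torsion-free, $x_1^nv_0\notin\pp^{n+1}V$. So $x_1^nv_0$ has order exactly $n+1$ in the completion of $P\ltimes V$. The same is then true in $\widehat C$ and in $A$, both of which map onto that ring. Also, every element of $\psi(V)$ has order at least $c+h=N$ in $\widehat C$.

Take $n=N-1$. Then $f'v_0=\psi(v_0)-x_1^nv_0$ lies in $(f')\cap\mm^N$. Its image in $A$ is $-x_1^nv_0$, which has order $N$. So it does not lie in $(f)+\mm^{N+1}$, and the initial ideals of $(f)$ and $(f')$ differ.

Take $n=N-2$. We have
$$R/(f)=\widehat C/(\psi(v)\mid v\in V),\qquad R/(f')=\widehat C/(\psi(v)-x_1^nv\mid v\in V).$$
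Modulo the $N$-th power of the maximal ideal of $\widehat C$, the first ideal is zero and the second is not. Hence $\ell(R/((f')+\mm^N))<\ell(R/((f)+\mm^N))$.
\end{proof}

We finish by comparing our bounds with those given by extended degrees.

\begin{Remark}\label{compare}
Let $a\ge2$. The construction above with $c=1$, $F=P$ and $V=\pp^a$ gives
$$R=k[[x_1,\ldots,x_s,y]]\ltimes\big((y)+\pp^a\big),\qquad f=y.$$
The only nonzero lower local cohomology module of $R$ is $H^1_\mm(R)=P/\pp^a$. By Theorem \ref{result 1} and the preceding proof, the least order which preserves the initial ideal is $a+1$. On the other hand $e(R/(f))=2$, and every extended degree of $R/(f)$ exceeds $\ell(H^0_\mm(R/(f)))=\binom{a+s-1}{s}$.
\end{Remark}

\begin{Remark}
Suppose that $A$ contains $\mathbb Q$ and $s\ge1$. Let $K^i$ be the Matlis dual of $H^i_\mm(A)$, and let $n\le\hdeg(K^i)$ be its arithmetic degree. If $K^i\neq0$, the monic equations of \cite[Section 3]{TT} give an ideal $Q\subseteq\mm$ with at most $i$ generators such that $z^n\in Q\mm^{n-1}+\Ann K^i$ for all $z\in\mm$. The $n$-th powers generate $\mm^nA$, so $\rho_i\le n$. In this case the number in Theorem \ref{result 3} is therefore at most $s\hdeg(A)+1$, compared with $(2s+1)\hdeg(A)$ in \cite{TT}. We do not know whether the factor $i+1$ in Theorem \ref{result 3} is optimal.
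\end{Remark}

\end{document}
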